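\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Cat}{\operatorname{Cat}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Enumerating transfer systems for $C_{qp^n}$ and $D_{p^n}$}
\author{Claude}
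\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that transfer systems for the cyclic group $C_{qp^n}$ and the dihedral group $D_{p^n}$ are counted by an explicit transfer matrix whose states are the lattice points of a quadrant. We deduce that each count is asymptotic to $\kappa\mu^nn^{-\alpha}$ and determine $\mu$ and $\alpha$ exactly. Both exponents $\alpha$ are irrational, so neither sequence satisfies a linear recurrence with polynomial coefficients. In this standard sense, the closed formul{\ae} for the numbers of $N_\infty$-operads sought by Blumberg, Hill, Ormsby, Osorno, and Roitzheim do not exist.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A finite group supports many notions of homotopy commutative multiplication. They are governed by the $N_\infty$-operads of Blumberg and Hill \cite{BH}, whose homotopy types correspond to certain relations on the subgroup lattice called transfer systems. Counting these relations is a basic problem of homotopical combinatorics. Its model answer is due to Balchin, Barnes, and Roitzheim \cite{BBR}: transfer systems for $C_{p^n}$ form a Tamari lattice, and so are counted by a Catalan number.

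This paper concerns the next two families. Let $T_C(n)$ be the number of transfer systems for $C_{qp^n}$, where $p\ne q$ are primes. Let $T_D(n)$ be the number for the dihedral group $D_{p^n}$ of order $2p^n$, where $p$ is an odd prime. Neither number depends on the primes. Balchin, MacBrough, and Ormsby \cite{BMO} found multi-parameter recursions that compute both sequences, along with closed forms for some special classes of transfer systems. Converting those recursions into closed formul{\ae} is one of the open problems in the survey \cite{notices}.

\begin{question}
Do $T_C(n)$ and $T_D(n)$ have closed formul{\ae}, and how quickly do they grow?
\end{question}

To our knowledge, the recursions of \cite{BMO} are the best earlier result, and even the exponential growth rates were unknown.

Our question has an analogue in the work of Kirkpatrick et al.\ \cite{submonoids} on submonoids of $M\times[n]$, where $[n]=\{0<1<\cdots<n\}$. They slice such an object along the chain, record a state after each slice, and count the resulting weighted walks by powers of a matrix. For \emph{saturated} transfer systems this yields a finite sum $\sum_\lambda b_\lambda\lambda^n$; on the subgroup lattice $[1]\times[n]$ of $C_{qp^n}$, the sum is $3^{n+1}-2^n$. Saturation keeps the matrix finite, because it factors every arrow through consecutive layers.

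General transfer systems have long arrows that do not factor. We take slices of variable thickness, working outward in both directions from the last vertical arrow. The interaction between the slices already read and the remaining ones is then captured by just two natural numbers.

\begin{theorem*}[Theorem \ref{thm:walks}]
For $T=T_C$ and for $T=T_D$, there is an explicit matrix $W$, indexed by $\NN^2$ and with algebraic power series in $z$ as entries, such that
\[
1+\sum_{n\ge0}T(n)z^{n+1}=\frac12\sum_{L\ge0}(W^L)_{(1,1),(0,0)}.
\]
\end{theorem*}

After rescaling, $W$ is the transition matrix of a random walk in a quadrant. The theory of walks in cones then takes over the role that diagonalization plays in \cite{submonoids}.

\begin{theorem*}[Theorems \ref{thm:cyclic} and \ref{thm:dihedral}]
There are constants $\kappa_C,\kappa_D>0$ such that
\[
T_C(n)\sim\kappa_C\,\mu_C^n\,n^{-\alpha_C}\qquad\text{and}\qquad T_D(n)\sim\kappa_D\,\mu_D^n\,n^{-\alpha_D}.
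\]
If $m$ is the real root of $4m^3-15m^2+24m-16$, then
\[
\mu_C=\frac{4m^8(2m-3)}{27(m-1)^6}\approx15.348,\qquad
\alpha_C=1+\frac{\pi}{\arccos\frac{2-m}{2m-1}}\approx3.3299.
\]
The constants $\mu_D\approx14.512$ and $\alpha_D\approx3.3485$ have similar expressions in a root of a polynomial of degree seven.
\end{theorem*}

Recall that a sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients; equivalently, its generating function is \emph{D-finite}. This class contains the Catalan numbers, the exponential sums of \cite{submonoids}, the coefficient sequences of algebraic series, and all multiple binomial sums \cite{BLS}.

\begin{theorem*}[Theorem \ref{thm:noformula}]
The exponents $\alpha_C$ and $\alpha_D$ are irrational, and neither $T_C$ nor $T_D$ is P-recursive.
\end{theorem*}

We use Chapoton's enumeration of Tamari intervals \cite{chapoton,BFP} and the limit theorems of Denisov and Wachtel \cite{DW}. The strategy of excluding D-finiteness by means of an irrational cone exponent is due to Bostan, Raschel, and Salvy \cite{BRS}; see \cite{FNS} for an application to walks with infinitely many allowed steps.

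\begin{remark}
We do not evaluate $\kappa_C$ or $\kappa_D$. Theorem \ref{thm:noformula} excludes closed formul{\ae} of the kinds listed above, but does not exclude an expression for the generating functions in terms of special functions that are not D-finite.
\end{remark}

\subsection*{Overview}
Section \ref{sec:matrices} recalls Tamari intervals and constructs the matrix $W$. In Section \ref{sec:asymptotics}, we prove a limit theorem for walks counted by the total size of their slices, compute the constants for our two families, and establish irrationality. Both sections are written in terms of the lattice $[1]\times[n]$. Section \ref{sec:operads} supplies the translation to groups and operads, and Appendix \ref{sec:table} records small cases.

\section{Transition matrices for transfer systems}\label{sec:matrices}

In this section and the next, $T_C$ and $T_D$ are given by the following definition. Proposition \ref{prop:groups} shows that it agrees with the introduction. We write $\NN=\{0,1,2,\ldots\}$.

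\begin{defn}\label{defn:transfer}
A \emph{transfer system} on a finite lattice is a partial order $\to$ refining $\le$ and closed under \emph{restriction}: if $x\to x'$, then $x\wedge y\to x'\wedge y$ for every $y$. A transfer system on $[1]\times[n]$ is \emph{liftable} if $(1,i)\to(1,j)$ with $i<j$ implies $(0,i)\to(1,i)$. We let $T_C(n)$ count all transfer systems on $[1]\times[n]$, and $T_D(n)$ the liftable ones.
\end{defn}

\subsection{Tamari intervals}
We begin with the objects that will serve as slices. Let $E$ be a finite, possibly empty, interval of integers, considered up to translation.

\begin{defn}
A \emph{bracketing} of $E$ is a function $f\colon E\to E$ such that $f(i)\ge i$ for all $i$, and $f(j)\le f(i)$ whenever $i\le j\le f(i)$. A point $u\in E$ is a \emph{cut} of $f$ if $f(i)\le u$ for all $i\le u$, and it is \emph{open} for $f$ if $f(u)=\max E$.

A \emph{Tamari interval} is a pair $A=(t,b)$ of bracketings of $E$ with $t\le b$ pointwise. Its \emph{size} is $|A|=\#E$. We write $\cut A$ for the number of cuts of $t$, and $\op A$ for the number of open points of $b$.
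\end{defn}

Note that cuts of $b$ are cuts of $t$, and that points open for $t$ are open for $b$.

Label the vertices of a binary tree by $E$ from left to right, and let $f(i)$ be the largest label in the subtree rooted at $i$. This is the standard bijection from binary trees to bracketings, and it takes the Tamari order to the pointwise order \cite{HT}. The open points are the vertices of the rightmost branch, and the cuts are the values of $f$ on the leftmost branch. Reflection of trees reverses the Tamari order, so $\cut$ and $\op$ have the same distribution. We may thus define
\[
F(z,x)=\sum_{i\ge0}F_i(z)x^i:=\sum_Az^{|A|}x^{\cut A}=\sum_Az^{|A|}x^{\op A}.
\]
Write $\Cat(y)=1+y\Cat(y)^2$ for the Catalan series. The next formula is known \cite{chapoton,BFP}; we verify it in the parametrization that we need.

\begin{lemma}\label{lem:F}
Let $s$ be the power series in $z$ with zero constant term and $z=s(1-s)^3$, and let $m=\Cat(s(1-s)x)$. Then
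\begin{equation}\label{eq:param}
z=s(1-s)^3,\qquad x=\frac{m-1}{s(1-s)m^2},\qquad F=\frac{m(1-sm)}{1-s}.
\end{equation}
For real $0<s<1/4$ and $1<m<2$, the series $F$ converges near the corresponding point $(z,x)$, and \eqref{eq:param} gives its value.
\end{lemma}

\begin{proof}
Let $i=\min E$. A nonempty Tamari interval consists of a Tamari interval $A'$ on $(i,b(i)]$, another on the points after $b(i)$, and the value $t(i)$. This value is $i$ or one of the points counted by $\cut A'$, and the choices leave $\cut A'+1,\ldots,2,1$ cuts of $t$ in $[i,b(i)]$. Hence
\[
1-\frac1F=\frac{zx}{x-1}\bigl(xF-F(z,1)\bigr),
\]
and this equation determines $F$ by induction on the power of $z$. For the proposed solution, $x=1$ gives $m=1/(1-s)$, and
\[
z\bigl(xF-F(z,1)\bigr)=\frac{((1-s)m-1)(1-s-sm)}{m},\qquad
\frac{x}{x-1}=\frac{m-1}{(1-sm)((1-s)m-1)}.
\]
Both sides of the equation therefore equal $(m-1)(1-s-sm)/(m(1-sm))$.

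The series $s$ and $s(1-s)=z/(1-s)^2$ have nonnegative coefficients and converge for $0\le z<27/256$, which corresponds to $0\le s<1/4$. The series $m$ then converges for $0\le s(1-s)x<1/4$, which corresponds to $1\le m<2$.
\end{proof}

There are two ways to concatenate Tamari intervals $A'$ on $E'$ and $A''$ on $E''$, where $E''$ immediately follows $E'$. In the \emph{sum} $A'\oplus A''$, all values of the bracketings are kept. The \emph{product} $A'*A''$ is the same, except that each of the two bracketings now sends its open points in $E'$ to $\max(E'\cup E'')$. Both operations are associative, and the empty interval is their unit.

\begin{lemma}\label{lem:factor}
Let $A=(t,b)$ be a Tamari interval on $E$, and let $u\in E$.
\begin{enumerate}[(a)]
\item We can write $A=A'\oplus A''$ with $\max E'=u$ if and only if $u$ is a cut of $b$. The summands are then unique, and the cuts of each bracketing are those of its two summands.
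\item We can write $A=A'*A''$ with $\max E'=u$ if and only if $u$ is open for $t$. The factors are then unique, and the open points of each bracketing are those of its two factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows directly from the definitions. In (b), the condition is necessary because $\max E'$ is always open in $A'$. Conversely, suppose that $u$ is open for $t$, and hence for $b$. If $f\in\{t,b\}$ and $i\le u\le f(i)$, then $f(i)\ge f(u)=\max E$. So $A$ is the product of its truncation $(\min(t,u),\min(b,u))$ on $E'$ and its restriction to $E''$. The remaining claims follow from the definition of $*$.
\end{proof}

\subsection{The transfer system graph}
We treat both families at once by setting
\[
G(z,y)=\sum_{j\ge0}G_j(z)y^j:=
\begin{cases}
F(z,y)&\text{if }T=T_C,\\
\Cat(zy)&\text{if }T=T_D.
\end{cases}
\]
Call every Tamari interval \emph{admissible} in the first case, and only those with $t=\mathrm{id}$ in the second. In both cases, $G$ is the sum of $z^{|B|}y^{\cut B}$ over admissible $B$.

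\begin{defn}\label{defn:graph}
The \emph{transfer system graph} has vertex set $\NN^2$ and the following edges, whenever both endpoints lie in $\NN^2$:
\begin{itemize}
\item a \emph{left step} from $(X,Y)$ to $(X+\op A,\,Y-1)$, of size $|A|$, for each Tamari interval $A$;
\item a \emph{right step} from $(X,Y)$ to $(X-1,\,Y+\cut B)$, of size $|B|$, for each admissible $B$.
\end{itemize}
An edge of size $\sigma$ has weight $z^\sigma$. The nonzero entries of the weighted adjacency matrix $W$ are thus
\[
W_{(X,Y),(X+i,Y-1)}=F_i(z),\qquad W_{(X,Y),(X-1,Y+j)}=G_j(z).
\]
\end{defn}

Since $z^i$ divides $F_i$ and $G_i$, a walk of length $L\ge2$ from $(1,1)$ to $(0,0)$ has total size at least $L-2$. The sum in the next theorem is therefore a well-defined power series.

\begin{theorem}\label{thm:walks}
For $T\in\{T_C,T_D\}$ and $n\ge0$, there are exactly $2T(n)$ walks of total size $n+1$ from $(1,1)$ to $(0,0)$. Consequently,
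\[
1+\sum_{n\ge0}T(n)z^{n+1}=\frac12\sum_{L\ge0}(W^L)_{(1,1),(0,0)}.
\]
\end{theorem}

\begin{proof}
We compose four bijections:
\begin{enumerate}[1.]
\item Encode a transfer system by a Tamari interval and one further function.
\item Split this data at the last vertical arrow, obtaining two Tamari intervals and three monotone sequences.
\item Use two of the sequences to slice the two intervals.
\item Use the third sequence to order the slices into a walk.
\end{enumerate}

For Step 1, restriction shows that the $i$ for which $(0,i)$ has an arrow to the top row form an initial segment $\{0,\ldots,v-1\}$, where $0\le v\le n+1$. It also shows that there are functions $t,b$ on $[n]$ and $d$ on this segment such that
\begin{align*}
(1,i)\to(1,j)&\iff i\le j\le t(i),\\
(0,i)\to(0,j)&\iff i\le j\le b(i),\\
(0,i)\to(1,j)&\iff i<v\text{ and }i\le j\le d(i).
\end{align*}
A reflexive relation of this form, with $d(i)\ge i$, is closed under restriction exactly when $t\le b$ and $d\le b$. Transitivity within the rows says that $t$ and $b$ are bracketings. Accounting for the other two kinds of composite, we find that transfer systems correspond to tuples $(v,t,b,d)$ in which $(t,b)$ is a Tamari interval and, for all $i<v$,
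\begin{enumerate}[(i)]
\item $i\le d(i)\le b(i)$;
\item $t(i')\le d(i)$ whenever $i\le i'\le d(i)$;
\item $d(i')\le d(i)$ whenever $i\le i'\le b(i)$ and $i'<v$.
\end{enumerate}
The system is liftable exactly when $t(i)=i$ for all $i\ge v$.

For Step 2, given a bracketing $f$ of $[n]$, let $f^-=\min(f,v-1)$ on $\{0,\ldots,v-1\}$, and let $f^+$ be the restriction of $f$ to $\{v,\ldots,n\}$. Both are bracketings. To recover $f$ from them, we must give its values at the open points of $f^-$. The bracketing condition says precisely that each such value is $v-1$ or a cut of $f^+$, and that smaller open points receive weakly larger values.

Put $A=(t^-,b^-)$ and $B=(t^+,b^+)$, with $r=\op A$ and $h=\cut B$. List the open points of $b^-$ as $o_1>\cdots>o_r$ and the cuts of $t^+$ as $u_1<\cdots<u_h$, and set $u_0=v-1$. Write $b(o_j)=u_{\beta_j}$. If $o_j$ is open for $t^-$, write $t(o_j)=u_{\tau_j}$; otherwise set $\tau_j=\tau_{j-1}$. This makes sense because $o_1=v-1$ is open for $t^-$ when $r\ge1$.

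It remains to describe $d$. If $i<v$ is not open for $b^-$, then (i) and (iii) give
\[
b(i)\le d(b(i))\le d(i)\le b(i).
\]
So $d(i)=b(i)$, and with these values all three conditions hold at every such $i$. If $i=o_j$, then (iii) gives $d(i)\ge d(v-1)\ge v-1$. Condition (ii) now says that $d(o_j)=u_{\delta_j}$ for some $\delta_j\ge\tau_j$. Condition (iii) says that $\delta$ is weakly increasing, and (i) says that $\delta_j\le\beta_j$.

Thus a transfer system amounts to two Tamari intervals $A,B$ with $|A|+|B|=n+1$, together with weakly increasing sequences
\[
\tau\le\delta\le\beta\qquad\text{in }\{0,\ldots,h\}^r
\]
such that $\tau_{j-1}<\tau_j$ only if $o_j$ is open for $t^-$, and $\beta_j>0$ only if $u_{\beta_j}$ is a cut of $b^+$. The requirement $t\le b$ follows from these conditions.

For Step 3, apply Lemma \ref{lem:factor} repeatedly, allowing empty pieces. Apart from the inequalities involving $\delta$, choosing $\tau$ and $\beta$ is the same as choosing decompositions
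\[
A=A_h*\cdots*A_1*A_0,\qquad B=B_0\oplus B_1\oplus\cdots\oplus B_r.
\]
Here $o_j$ belongs to $A_{\tau_j}$, and the $j$-th break in $B$ comes immediately after $u_{\beta_j}$. Every nonempty factor ends in an open point, so $\tau$ does determine the factorization. We have
\begin{equation}\label{eq:partial}
\#\{j\mid\tau_j\le l\}=\op A_0+\cdots+\op A_l,\qquad
\beta_j=\cut B_0+\cdots+\cut B_{j-1}.
\end{equation}
The pieces are arbitrary subject to $\sum\op A_l=r$, $\sum\cut B_j=h$, and having total size $n+1$. The systems counted by $T(n)$ are those for which every $B_j$ is admissible.

For Step 4, view $\delta$ as the path of unit east and north steps from $(0,0)$ to $(h,r)$ whose $j$-th north step has abscissa $\delta_j$. To its vertex $(l,j)$, attach the state
\[
X=\op A_0+\cdots+\op A_l-j,\qquad Y=\cut B_0+\cdots+\cut B_j-l.
\]
An east step changes the state by the left step for $A_{l+1}$, and a north step changes it by the right step for $B_{j+1}$. The conditions $\sum\op A_l=r$ and $\sum\cut B_j=h$ say that the final state is $(0,0)$.

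By \eqref{eq:partial}, we have $\tau_j\le\delta_j$ exactly when $X\ge0$ just after the $j$-th north step. Likewise, $\delta_j\le\beta_j$ exactly when $Y\ge0$ just before that step. Now $X$ starts nonnegative and decreases only at north steps, while $Y$ ends at zero and decreases at every east step. Hence $\tau\le\delta\le\beta$ if and only if every state lies in $\NN^2$.

So $T(n)$ counts the choices of $A_0$, an admissible $B_0$, and a walk from $(\op A_0,\cut B_0)$ to $(0,0)$, with combined size $n+1$. Finally, a walk from $(1,1)$ to $(0,0)$ must begin with one left step and one right step, and either order is allowed. If their labels are $A_0$ and $B_0$, they lead to $(\op A_0,\cut B_0)$. This accounts for the factor $2$. There are two walks of size zero, which gives the constant term.
\end{proof}

\begin{example}
Let $n=1$. The cases $v=0$ and $v=2$ each contribute the three Tamari intervals of size two. When $v=1$, we have $r=h=1$, and there are four triples $\tau_1\le\delta_1\le\beta_1$ in $\{0,1\}$. Thus $T_C(1)=10$. Only the system with $v=0$ and $t(0)=1$ fails to be liftable, so $T_D(1)=9$.
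\end{example}

\section{Enumerating transfer systems asymptotically}\label{sec:asymptotics}

\subsection{General results}
Let $(\xi,\sigma)$ be a random vector in $\ZZ^2\times\NN$, which we regard as a step and its size. Write $(S_L,\Sigma_L)$ for the sum of the first $L$ terms of a sequence of independent copies. We assume the following.
\begin{enumerate}[(H1)]
\item The norm of $(\xi,\sigma)$ has a finite exponential moment, and $\EE\xi=0$.
\item Differences of points in the support of $(\xi,\sigma)$ generate $\ZZ^3$.
\item With positive probability and without leaving $\NN^2$, the walk can go from $(1,1)$ to any given point of $\NN^2$, and from that point to $(0,0)$.
\end{enumerate}
Let $-c$ be the correlation coefficient of the two coordinates of $\xi$, and put
\[
\rho=\frac{\pi}{\arccos c},\qquad\nu=\EE\sigma>0.
\]
Let $\mathcal E_L$ be the event that the walk from $(1,1)$ stays in $\NN^2$ for $L$ steps and is then at $(0,0)$.

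We quote the following theorem. See \cite[\S2]{BRS} for the passage from general cones to the quadrant. Assumption (H3) ensures that the harmonic functions appearing in the constant are positive at our endpoints.

\begin{theorem}[{\cite[Theorems 1 and 6]{DW}}]\label{thm:DW}
We have $\PP(\mathcal E_L)\sim K L^{-\rho-1}$ for some $K>0$. The walk with steps $\xi$ from $(1,1)$, and the walk with steps $-\xi$ from $(0,0)$, each stay in $\NN^2$ for $L$ steps with probability $O(L^{-\rho/2})$.\hfill\qedsymbol
\end{theorem}

Theorem \ref{thm:walks} counts walks by total size, so we need a version in which the length is free.

\begin{lemma}\label{lem:size}
As $N\to\infty$,
\[
U(N):=\sum_{L\ge0}\PP(\mathcal E_L,\ \Sigma_L=N)\sim K\nu^{\rho}N^{-\rho-1}.
\]
\end{lemma}

\begin{proof}
Set $\ell=\lfloor N^{0.9}\rfloor$ and $M=\lfloor(N/\nu-\ell)/2\rfloor$. By Theorem \ref{thm:DW}, it suffices to prove
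\begin{equation}\label{eq:goal}
U(N)-\nu^{-1}\PP(\mathcal E_{2M+\ell})=o(N^{-\rho-1}).
\end{equation}
We will fix the first and last $M$ steps and compare the middle portions. Call a quantity \emph{negligible} if it decays faster than every power of $N$. All claims of negligibility below follow from the Chernoff bound
\[
\PP\bigl(\|(S_h,\Sigma_h-\nu h)\|\ge\lambda\bigr)\le6\exp\bigl(-\varepsilon\min(\lambda^2/h,\lambda)\bigr),
\]
which holds for some $\varepsilon>0$ by (H1). In particular, lengths $L<2M$ contribute at most $2M\,\PP(\Sigma_{2M}\ge N)$ to $U(N)$, which is negligible.

Let $f(u,i)$ be the probability that $M$ steps lead from $(1,1)$ to $u$ within $\NN^2$ and have total size $i$. Let $g(u',i')$ be the corresponding probability for $M$ steps from $u'$ to $(0,0)$. Write $f(u)$ and $g(u')$ for the sums over sizes. Reversing time in the case of $g$, we have
\begin{equation}\label{eq:ends}
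\sum_uf(u),\ \sum_{u'}g(u')=O(N^{-\rho/2}),\qquad
\max_uf(u),\ \max_{u'}g(u')=O(N^{-\rho/2-1}).
\end{equation}
The first bounds are Theorem \ref{thm:DW}. For the second, apply that theorem to half of the steps, and apply the local limit bound $\max_w\PP(S_h=w)=O(1/h)$ to the other half.

For the middle portion, define
\[
\Gamma_j(w)=\sum_{h\ge0}\PP(S_h=w,\ \Sigma_h=j),\qquad P(w)=\PP(S_\ell=w).
\]
Let $\Gamma^+_j(u,u')$ and $P^+(u,u')$ be the same quantities for walks from $u$ to $u'$ that stay in $\NN^2$. Up to a negligible error, the left side of \eqref{eq:goal} is
\begin{equation}\label{eq:difference}
\sum_{u,i,u',i'}f(u,i)\,g(u',i')\bigl(\Gamma^+_{N-i-i'}(u,u')-\nu^{-1}P^+(u,u')\bigr).
\end{equation}
The last factor is bounded, because $\sum_h\PP(\Sigma_h=j)\le1/\PP(\sigma>0)$. At negligible cost, we may therefore restrict to $\|u\|\le N^{0.51}$ and $|i-\nu M|,|i'-\nu M|\le N^{0.6}$. Then $j=N-i-i'$ satisfies $j=\nu\ell+O(\ell^{2/3})$.

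We claim that, uniformly in such $j$ and in $w\in\ZZ^2$,
\begin{equation}\label{eq:green}
\Gamma_j(w)=\nu^{-1}P(w)+O(\ell^{-1.3}).
\end{equation}
Let $\phi_h$ be the centered Gaussian density on $\mathbb R^3$ with the covariance of $(S_h,\Sigma_h)$. By (H1), (H2), and the lattice local limit theorem \cite[Theorem 22.1]{BR}, we have the uniform estimates
\[
\PP(S_h=w,\ \Sigma_h=j)=\phi_h(w,j-\nu h)+O(h^{-2}),\qquad
P(w)=\int_{\mathbb R}\phi_\ell(w,\zeta)\,d\zeta+O(\ell^{-3/2}).
\]
The terms of $\Gamma_j(w)$ with $|h-j/\nu|>\ell^{0.51}$ have negligible sum. In each of the remaining $O(\ell^{0.51})$ terms, replacing $\phi_h$ by $\phi_\ell$ costs $O(|h-\ell|\ell^{-5/2})=O(\ell^{-11/6})$. Restoring the negligible Gaussian tails, we obtain
\[
\Gamma_j(w)=\sum_{h\in\ZZ}\phi_\ell(w,j-\nu h)+O(\ell^{-1.3}).
\]
The function $\phi_\ell(w,\cdot)$ is unimodal with maximum $O(\ell^{-3/2})$, so this sum is within $O(\ell^{-3/2})$ of $\nu^{-1}\int\phi_\ell(w,\zeta)\,d\zeta$. This proves \eqref{eq:green}.

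Middle portions that ever move farther than $\ell^{0.51}$ from their starting point contribute negligibly to $\Gamma_j$ and to $P$. We may thus restrict \eqref{eq:difference} to the $O(\ell^{1.02})$ points $u'$ within that distance of $u$. If $u$ is farther than $\ell^{0.51}$ from both axes, we may also drop the superscripts $+$. By \eqref{eq:ends} and \eqref{eq:green}, these $u$ contribute
\[
O\bigl(N^{-\rho/2}\cdot N^{-\rho/2-1}\cdot\ell^{1.02}\cdot\ell^{-1.3}\bigr)=o(N^{-\rho-1}).
\]
There are $O(N^{0.51}\ell^{0.51})$ other points $u$. Both kernels are $O(1/\ell)$ by \eqref{eq:green}, so these points contribute
\[
O\bigl(N^{0.51}\ell^{0.51}\cdot N^{-\rho-2}\cdot\ell^{0.02}\bigr)=O(N^{-\rho-1.01}).
\]
This establishes \eqref{eq:goal}.
\end{proof}

We now turn $W$ into a probability law. For positive $z,x,y$, let $e$ and $V$ be the mean and variance of the distribution $F_i(z)x^i/F(z,x)$ on $\NN$. Define $e'$ and $V'$ in the same way from $G(z,y)$.

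\begin{prop}\label{prop:criterion}
Suppose that $F$ and $G$ converge near the positive points $(z,x)$ and $(z,y)$, respectively, and that
\begin{equation}\label{eq:critical}
ee'=1,\qquad\frac{F(z,x)}{y}=\frac1{1+e},\qquad\frac{G(z,y)}{x}=\frac e{1+e}.
\end{equation}
Then $T(n)\sim\kappa z^{-n}n^{-1-\pi/\arccos c}$ for some $\kappa>0$, where $c>0$ is given by
\begin{equation}\label{eq:c}
c^2=\frac{(1+e)^2}{(V+e^2+e)(eV'+1+1/e)}.
\end{equation}
\end{prop}

\begin{proof}
Give the left step labeled $A$ probability $z^{|A|}x^{\op A}/y$, and the right step labeled $B$ probability $z^{|B|}y^{\cut B}/x$. By \eqref{eq:critical}, these numbers sum to one, and the mean displacement is $(e-e,\,ee'-1)/(1+e)=0$. The convergence hypothesis gives the rest of (H1).

The support of $(\xi,\sigma)$ contains $(0,-1,0)$, $(-1,0,0)$, $(1,-1,1)$, and $(1,-1,2)$, which gives (H2). Every state is two steps from $(1,1)$, and steps of size zero lead from every state to $(0,0)$. This gives (H3). The second moments of $\xi=(\xi_1,\xi_2)$ are
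\[
\EE\xi_1^2=\frac{V+e^2+e}{1+e},\qquad
\EE\xi_2^2=\frac{eV'+1+1/e}{1+e},\qquad
\EE\xi_1\xi_2=-1,
\]
so the correlation coefficient is $-c$.

Every walk of total size $n+1$ from $(1,1)$ to $(0,0)$ has probability $z^{n+1}/(xy)$. Theorem \ref{thm:walks} therefore gives $U(n+1)=2T(n)z^{n+1}/(xy)$, and Lemma \ref{lem:size} completes the proof.
\end{proof}

\subsection{Formul{\ae} for the two families}
It remains to exhibit solutions of \eqref{eq:critical}. We use the parametrization \eqref{eq:param} and abbreviate $a=sm$. At fixed $z$, we have $x\partial_x=\frac{m-1}{2-m}\,m\partial_m$. Since $e=x\partial_x\log F$ and $V=x\partial_xe$, it follows that
\begin{equation}\label{eq:moments}
e=\frac{(1-2a)(m-1)}{(1-a)(2-m)},\qquad
\frac Ve=\frac m{(2-m)^2}-\frac{a(m-1)}{(1-a)(1-2a)(2-m)}.
\end{equation}

\begin{theorem}\label{thm:cyclic}
Let $m$ be the real root of $4m^3-15m^2+24m-16$. Then $T_C(n)\sim\kappa_C\mu_C^nn^{-\alpha_C}$ for some $\kappa_C>0$, where
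\[
\mu_C=\frac{4m^8(2m-3)}{27(m-1)^6},\qquad
\alpha_C=1+\frac\pi{\arccos c_C},\qquad c_C=\frac{2-m}{2m-1}.
\]
\end{theorem}

\begin{proof}
The cubic is strictly increasing, and its root lies in $(1.54,1.55)$. The defining equation can be written as
\begin{equation}\label{eq:cubic}
(3m-4)^2=2m^2(2m-3).
\end{equation}
Put $a=(2m-3)/(3m-4)$, so that $s=a/m\in(0,1/4)$ and
\[
1-a=\frac{m-1}{3m-4},\qquad1-2a=\frac{2-m}{3m-4},\qquad m-a=\frac{3(m-1)^2}{3m-4}.
\]
Define $z$ and $x$ by \eqref{eq:param}, and take $y=x$. Then \eqref{eq:moments} gives $e=e'=1$, while \eqref{eq:cubic} gives
\[
\frac Fx=\frac{m^2a(1-a)}{m-1}=\frac{m^2(2m-3)}{(3m-4)^2}=\frac12.
\]
So Proposition \ref{prop:criterion} applies, with convergence supplied by Lemma \ref{lem:F}. We have
\[
V=V'=\frac{m-(2m-3)(3m-4)}{(2-m)^2}=\frac{6(m-1)}{2-m},
\]
whence $c=2/(V+2)=c_C$. Finally, $1/z=m^4/(a(m-a)^3)$, which equals $\mu_C$ by \eqref{eq:cubic}.
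\end{proof}

In the dihedral case the two coordinates are no longer symmetric, but the constants are still rational in a single parameter.

\begin{theorem}\label{thm:dihedral}
Let $k$ be the positive solution of
\begin{equation}\label{eq:septic}
k^3(k^2+3k+4)^2=8(k+1)^3(k+2)^2.
\end{equation}
Then $T_D(n)\sim\kappa_D\mu_D^nn^{-\alpha_D}$ for some $\kappa_D>0$, where $\alpha_D=1+\pi/\arccos c_D$ and
\[
\mu_D=\frac{(k^2+3k+4)^4}{2(k+1)^3(k+2)^3},\qquad
c_D=\frac{(k-1)(k+2)}{\sqrt{2(k^5+4k^4+9k^3+10k^2+8k+8)}}.
\]
\end{theorem}

\begin{proof}
Equation \eqref{eq:septic} expands to
\[
k^7+6k^6+9k^5-32k^4-136k^3-200k^2-128k-32=0.
\]
By Descartes' rule, it has exactly one positive root, and substitution shows that $2.96<k<2.97$. Put
\[
Q=k^2+k+2,\qquad a=\frac2Q,\qquad m=\frac{k^2+3k+4}Q,\qquad w=\frac{k^2}{2Q}.
\]
Then $s=a/m\in(0,1/4)$, $1<m<2$, and $0<w<1/2$. Moreover,
\[
1-a=\frac{k(k+1)}Q,\quad1-2a=\frac{(k-1)(k+2)}Q,\quad m-1=\frac{2(k+1)}Q,\quad2-m=\frac{k(k-1)}Q.
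\]
Define $z$ and $x$ by \eqref{eq:param}, so that $1/z=\mu_D$, and take $y=w(1-w)/z$. From \eqref{eq:param}, \eqref{eq:moments}, and \eqref{eq:septic}, we obtain
\[
x=\frac1{1-2w},\qquad e=\frac{2(k+2)}{k^2}=\frac{1-2w}w,\qquad zF=a(1-a)(1-s)^2=w^2.
\]
Since $zy=w(1-w)<1/4$, the series $G=\Cat(zy)$ converges near $(z,y)$, and
\[
G=\frac1{1-w},\qquad e'=\frac w{1-2w},\qquad V'=\frac{w(1-w)}{(1-2w)^3}.
\]
Thus $ee'=1$, $F/y=w/(1-w)$, and $G/x=(1-2w)/(1-w)$, which is \eqref{eq:critical}.

To find $c$, note that $eV'+1+1/e=2(1+e)^2/e^2$. Hence \eqref{eq:c} becomes $c^2=e/(2(V/e+e+1))$. By \eqref{eq:moments},
\[
\frac Ve+e+1=\frac{Q(k^3+5k^2+10k+4)}{k^2(k-1)^2(k+2)}+\frac{k^2+2k+4}{k^2}
=\frac{2(k^5+4k^4+9k^3+10k^2+8k+8)}{k^2(k-1)^2(k+2)}.
\]
So $c=c_D$, and Proposition \ref{prop:criterion} gives the result.
\end{proof}

\begin{remark}
It follows that the proportion of transfer systems on $[1]\times[n]$ that are liftable decays exponentially, with base $\mu_D/\mu_C\approx0.9455$.
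\end{remark}

\subsection{Closed formul{\ae} and P-recursive sequences}
The following criterion rests on theorems of Andr\'e, Chudnovsky, and Katz about $G$-functions.

\begin{theorem}[{\cite[Theorem 3]{BRS}}]\label{thm:BRS}
If a sequence of integers is asymptotic to $\kappa\mu^nn^{-\alpha}$ with $\kappa,\mu>0$ and $\alpha$ irrational, then its generating function is not D-finite.\hfill\qedsymbol
\end{theorem}

\begin{theorem}\label{thm:noformula}
The numbers $\alpha_C$ and $\alpha_D$ are irrational. Consequently, neither $T_C$ nor $T_D$ is P-recursive.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:BRS}, it suffices to show that $\arccos c_C$ and $\arccos c_D$ are not rational multiples of $\pi$.

The cubic in Theorem \ref{thm:cyclic} is irreducible: a rational root would lie in $\frac14\ZZ$, whereas its only real root lies in $(1.54,1.55)$. So $\gamma=2c_C$ has degree three over $\QQ$. Substituting $m=(2+c_C)/(1+2c_C)$ in the cubic gives
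\[
29\gamma^3+15\gamma^2+24\gamma-16=0.
\]
This polynomial is primitive and not monic, so $\gamma$ is not an algebraic integer. But $2\cos\theta$ is an algebraic integer whenever $\theta\in\pi\QQ$. This settles the cyclic case.

Now let $\theta=\arccos c_D$. For $2.96<k<2.97$, we have
\[
94.5<(k-1)^2(k+2)^2<95.9,\qquad886<k^5+4k^4+9k^3+10k^2+8k+8<899.
\]
Therefore
\[
\cos^2\frac{3\pi}7<0.0525<c_D^2<0.0542<\cos^2\frac{17\pi}{40},
\]
and so $17/40<\theta/\pi<3/7$. Suppose that $\theta/\pi$ is rational, with reduced denominator $r$. Since $3\cdot40-17\cdot7=1$, we must have $r\ge47$. Euler's function satisfies $\varphi(r)\ge16$ for all $r>42$, so $\cos2\theta$ has degree $\varphi(r)/2\ge8$. On the other hand, $\cos2\theta=2c_D^2-1$ lies in $\QQ(k)$, which has degree at most seven. This is a contradiction.
\end{proof}

\section{Connection to $N_\infty$-operads}\label{sec:operads}

We close by explaining why the lattice counts above are the ones that arise in equivariant homotopy theory.

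\begin{defn}
A \emph{transfer system} for a finite group is a conjugation-invariant partial order $\to$ on its subgroups that refines inclusion, and such that $K\to H$ and $J\le H$ imply $K\cap J\to J$.
\end{defn}

Homotopy types of $N_\infty$-operads for a finite group are in bijection with its transfer systems. This combines \cite{BH} with the realization theorems of \cite{BP,GW,rubin} and the reformulation in \cite{BBR,rubin2}. The dihedral case of the next result is due to Balchin, MacBrough, and Ormsby \cite{lifting}; we include the short argument.

\begin{prop}\label{prop:groups}
For distinct primes $p,q$, the group $C_{qp^n}$ has $T_C(n)$ transfer systems. For an odd prime $p$, the group $D_{p^n}$ has $T_D(n)$ transfer systems.
\end{prop}

\begin{proof}
The first claim holds because $C_{qp^n}$ is Abelian with subgroup lattice $[1]\times[n]$.

In $D_{p^n}$, say that a subgroup of order $2^\epsilon p^i$ has type $(\epsilon,i)$. An inclusion of subgroups is determined up to conjugacy by its pair of types, and every chain of types comes from a chain of subgroups. So invariant partial orders refining inclusion correspond to partial orders refining $\le$ on $[1]\times[n]$.

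For $K,J\le H$, the type of $K\cap J$ is the meet of their types, except possibly when $K$, $J$, $H$ have types $(1,i)$, $(1,l)$, $(1,j)$ with $i,l<j$. In that case both $(1,\min(i,l))$ and $(0,\min(i,l))$ occur, according to whether $K$ and $J$ share a reflection. Thus we obtain the transfer systems on $[1]\times[n]$ with the additional property that
\[
(1,i)\to(1,j)\text{ and }i,l<j\quad\Longrightarrow\quad(0,\min(i,l))\to(1,l).
\]
Taking $l=i$ gives liftability. Conversely, the arrow $(0,i)\to(1,i)$ gives the cases $l<i$ by restriction, and the cases $l>i$ by composition with $(1,i)\to(1,l)$.
\end{proof}

Theorems \ref{thm:cyclic}, \ref{thm:dihedral}, and \ref{thm:noformula} therefore apply to the numbers of homotopy types of $N_\infty$-operads for these groups.

\appendix
\section{Explicit computations}\label{sec:table}

Modulo $z^5$, we have $F_0=1$ and
\[
F_1=z+z^2+3z^3+13z^4,\quad F_2=2z^2+5z^3+20z^4,\quad F_3=5z^3+21z^4,\quad F_4=14z^4.
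\]
Substituting these in Theorem \ref{thm:walks} produces the initial values below, which agree with those of \cite{BMO}. The last three columns give the constants of Section \ref{sec:asymptotics}, rounded.

\begin{center}
\begin{tabular}{@{}lrrrrrrr@{}}
\toprule
&$T(0)$&$T(1)$&$T(2)$&$T(3)$&$\mu$&$c$&$\alpha$\\
\midrule
$C_{qp^n}$&2&10&68&544&15.348&0.2206&3.3299\\
$D_{p^n}$&2&9&56&416&14.512&0.2310&3.3485\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
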